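\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\LB}{\mathsf{Lie^1Bi}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\Proof}{\smallskip\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$}

\begin{document}
\sloppy
\title{The linearization problem of Poisson geometry\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}
{\small ``\ldots in mathematics there is no {\em ignorabimus}.''\\ {\em D.~Hilbert, 1900.}}
\end{flushright}

\head{0. Introduction.}
Merkulov \cite{Me} identified formal Poisson structures vanishing at a point with strongly homotopy Lie 1-bialgebras concentrated in degree zero. He reduced the homotopy classification of $\LB_\infty$-algebras to that of the minimal ones, and proposed to treat local problems of differential geometry by homological algebra. The first question about a minimal homotopy algebra is whether it is formal. In Poisson geometry this is Weinstein's linearization problem \cite{We}: can a given Poisson structure be reduced to its linear part by a change of coordinates? For vector fields the same question goes back to Poincar\'e.

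Many sufficient conditions are known. If the linear part is a semisimple Lie algebra, linearization is possible formally \cite{We} and analytically \cite{Co1}, and in the compact case smoothly \cite{Co2,CF}. Further results can be found in \cite{DZ,MZ}. In general one meets an infinite sequence of obstructions, each of which can be computed.

We prove that {\em no algorithm decides whether they all vanish}. This is so already for Poisson structures of degree at most two, with integer coefficients, on a space of fixed dimension. In degree three the smooth linearization problem is undecidable too. The same statements hold for vector fields. Thus the formal and the smooth versions of the problems of Weinstein and Poincar\'e have no effective solution, and neither has the homotopy classification of $\LB_\infty$-algebras.

Arnold \cite{Ar} raised the question of the algorithmic decidability of local problems for polynomial vector fields. It is known that polynomial vector fields can simulate Turing machines \cite{GCB}, but this concerns the long-time behaviour of trajectories, not the Taylor series at a zero. The closest earlier result known to us is due to Denef and Lipshitz \cite{DL}. They showed that the existence of power series solutions is decidable for ordinary differential equations and undecidable for partial ones. Their reduction from Hilbert's tenth problem uses an operator of high order, whose eigenvalue on a monomial is an arbitrary polynomial in the exponents. That device is unavailable in the linearization problem, where the eigenvalues are linear in the exponents.

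We obtain the missing nonlinearity from Jacobi's theta series, whose exponents lie on a parabola and which satisfies a polynomial differential system. A resonant monomial in a product of theta series is a solution of a system of quadratic Diophantine equations. The difficulty is that the theta system is not itself linearizable, because its eigenvalues vary along a curve of zeros. We remove this defect by adjoining chains of new variables, each the integral of the preceding one. An $\mathfrak{sl}_2$ argument, of the kind introduced in normal form theory by Cushman and Sanders \cite{CS}, shows that the chains destroy all the unwanted obstructions and keep the Diophantine one.

We do not settle the analytic version of the problem; see Section 5.

\head{1. Linearization $\Leftrightarrow$ formality $\Leftrightarrow$ Diophantine equations.}
All the vector fields and Poisson structures in the statements below vanish at the origin. We regard vector fields as derivations.

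\head{1.1. Definition.}
A vector field or a Poisson structure is {\em formally}\, (resp.\ {\em smoothly}) {\em linearizable}\, if a formal (resp.\ smooth) local change of coordinates preserving the origin makes it linear.

\medskip
After composing with a linear map, we may assume that the change is tangent to the identity and that the result is the linear part. Smooth linearizability implies formal linearizability.

\head{1.2. Formality.}
By \cite[Proposition 1.5.1]{Me}, a $\LB_\infty$-structure on $\R^M$, placed in degree zero, is a formal Poisson structure $\pi$. Its operations $\mu_{2,n}:\odot^n\R^M\to\wedge^2\R^M$ are the Taylor coefficients of $\pi$. Such an algebra is minimal. For degree reasons, the isomorphisms of \cite[Section 3.4]{Me} between two such algebras are the cotangent lifts of formal Poisson diffeomorphisms. So the algebra is {\em formal}, that is, isomorphic to the strict Lie 1-bialgebra defined by $\mu_{2,1}$ alone, if and only if $\pi$ is formally linearizable.

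\head{1.3. Theorem.} {\em Let $\cD\subset\N$ be a recursively enumerable set.

{\em (i)} There is a pencil $\pi_\nu=\pi_0+\nu\sigma$ of Poisson structures of degree at most two on some $\R^M$, with integer coefficients and with $\sigma$ linear, such that for $\nu\in\N$
$$
\pi_\nu\ \text{is formally linearizable}\iff\nu\notin\cD .
$$

{\em (ii)} There is such a pencil of degree at most three for which
$$
\pi_\nu\ \text{is smoothly linearizable}\iff\pi_\nu\ \text{is formally linearizable}\iff\nu\notin\cD .
$$}

We deduce this from the corresponding result for vector fields.

\head{1.4. Theorem.} {\em Let $\cD\subset\N$ be a recursively enumerable set.

{\em (i)} There is a pencil $X_\nu=X_0+\nu\Lambda$ of vector fields of degree at most two on some $\R^M$, with integer coefficients and with $\Lambda$ linear, which has the following property for $\nu\in\N$. If $\nu\notin\cD$, then $X_\nu$ is formally linearizable. If $\nu\in\cD$, then the linear part of $X_\nu$ has a linear first integral which is not the linear part of any formal first integral of $X_\nu$; in particular $X_\nu$ is not formally linearizable.

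{\em (ii)} There is a pencil of degree at most three, again integral and with linear direction, whose members $X'_\nu$, $\nu\in\N$, are hyperbolic at the origin. The field $X'_\nu$ is smoothly linearizable if $\nu\notin\cD$, and is not even formally linearizable if $\nu\in\cD$.}

\head{1.5. Corollary.} {\em There is an $M$ such that, for objects with integer coefficients on $\R^M$, no algorithm decides any of the following questions:

{\em (a)} whether a Poisson structure, or a vector field, of degree at most two is formally linearizable;

{\em (b)} whether a Poisson structure, or a hyperbolic vector field, of degree at most three is smoothly linearizable;

{\em (c)} whether a $\LB_\infty$-algebra whose only nonzero operations are $\mu_{2,1}$ and $\mu_{2,2}$ is formal, or whether two such algebras are isomorphic.

\smallskip\noindent
Moreover, the order of the first obstruction to linearizing a Poisson structure of degree at most two on $\R^M$ is not bounded by any computable function of its coefficients.}

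\medskip
The pencils are constructed explicitly from a Diophantine equation. Since the Riemann hypothesis is equivalent to the unsolvability of a particular Diophantine equation \cite{DMR}, it is equivalent to the linearizability of a particular polynomial Poisson structure.

\head{1.6. Plan.}
Section 2 collects facts on Diophantine sets and normal forms. In Section 3 we construct a linearizable quadratic vector field which generates the theta series. Section 4 contains the proofs of 1.3--1.5. Section 5 treats $L_\infty$-algebras and Hamiltonians, and comments on the limits of the method.

\head{2. Diophantine sets and weights.}
We use two published theorems.

\begin{itemize}
\item (Davis, Putnam, Robinson, Matiyasevich; see \cite{Ma}.) For every recursively enumerable $\cD\subset\N$ there is a polynomial $P$ with integer coefficients such that $\nu\in\cD$ if and only if $P(\nu,x_1,\ldots,x_r)=0$ has a solution in integers.
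\item (Sternberg \cite{St}, Chen \cite{Ch}.) Suppose that the linear part of a smooth vector field at a zero is hyperbolic, i.e.\ has no eigenvalue on the imaginary axis. If the field is formally linearizable, then it is smoothly linearizable.
\end{itemize}

\head{2.1. Lemma.} {\em Let $\cD\subset\N$ be recursively enumerable. There are integers $k\geq1$, $m\geq2$ and elements $\alpha_j,\beta_j\in\Z[\omega]$, $1\leq j\leq k$, where $\omega=2^{1/m}$, with the following properties. For each $j$ the numbers $\alpha_j$ and $\beta_j$ are linearly independent over $\Q$. A number $\nu\in\N$ lies in $\cD$ if and only if the equation
\begin{equation}\label{dio}
\sum_{j=1}^k\left(\alpha_jn_j+\beta_jn_j^2\right)=\nu+\omega
\end{equation}
has a solution $(n_1,\ldots,n_k)\in\Z^k$.}

\Proof Introduce an unknown for each step in the evaluation of $P$. The equation $P=0$ becomes a system consisting of $n_1=\nu$, $n_2=1$ and equations of the forms $n_i=0$, $n_i+n_j=n_l$ and $n_in_j=n_l$. Using a new unknown $n'$, replace each equation of the last form by
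$$
n_i+n_j-n'=0,\qquad n'^2-n_i^2-n_j^2-2n_l=0 .
$$
Then give every unknown $n$ a new partner $\tilde n$, and add the equations $n-\tilde n=0$ and $n^2-\tilde n^2=0$.

We obtain $m$ equations $\sum_j(A_{ij}n_j+B_{ij}n_j^2)=c_i$ with integer coefficients and with $c=(\nu,1,0,\ldots,0)$. Put $\alpha_j=\sum_iA_{ij}\omega^{i-1}$ and $\beta_j=\sum_iB_{ij}\omega^{i-1}$. The numbers $1,\omega,\ldots,\omega^{m-1}$ are linearly independent over $\Q$, so the system is equivalent to (\ref{dio}). The partner equations make the $j$th columns of $A$ and $B$ linearly independent. \eop

\head{2.2. Weights.}
From now on $K=\Q(\omega)\subset\R$. Consider a linear vector field $S+N$ over $K$, in coordinates of the following two kinds.
\begin{itemize}
\item A {\em diagonal}\, coordinate $z$ satisfies $Sz=\lambda z$ for some $\lambda\in K$, and $Nz=0$. It has {\em weight}\, $0$.
\item The other coordinates are arranged in {\em chains}\, $(d_0,\ldots,d_l)$, with $Sd_i=0$, $Nd_0=0$ and $Nd_i=d_{i-1}$ for $i\geq1$. The coordinate $d_i$ has weight $l-2i$.
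\end{itemize}
The weight is additive on monomials, and $\p/\p z$ has weight opposite to that of $z$. The fields $S$ and $N$ act on formal functions and formal vector fields by Lie derivative. They commute and preserve the polynomial degree, and $N$ raises the weight by $2$.

Every monomial is an eigenvector of $S$. It is called {\em resonant}\, if its eigenvalue is zero. A series is {\em resonant}\, if all its monomials are. It has {\em weight $\geq\rho$}\, if all its monomials do, and {\em positive weight}\, if it has weight $\geq1$.

\head{2.3. Lemma.} {\em Let $f$ be a formal function or a formal vector field.

{\em (i)} If $f$ has no resonant monomials, then $f=(S+N)g$ with $g=\sum_{i\geq0}(-N)^iS^{-i-1}f$.

{\em (ii)} If $f$ is resonant and has weight $\geq\rho$, where $\rho\geq1$, then $f=Ng=(S+N)g$ for some resonant $g$ of weight $\geq\rho-2$.

In both cases $g$ can be chosen to involve only the polynomial degrees that occur in $f$.}

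\Proof We work in one polynomial degree at a time, hence in a finite-dimensional space. There $N$ is nilpotent, which gives (i). Each chain spans an irreducible representation of $\mathfrak{sl}_2$, in which $N$ is the raising operator and the weights are those defined above. This action commutes with $S$, so the resonant elements of a given degree form a finite-dimensional $\mathfrak{sl}_2$-module. In such a module the raising operator maps weight $j-2$ onto weight $j$ for every $j\geq1$. This gives (ii). \eop

\head{3. A linearizable vector field generating the theta series.}
Put $\xi=qz$, $\eta=q/z$ and
$$
\theta(\xi,\eta)=\sum_{n\in\Z}q^{n^2}z^n=\sum_{n\in\Z}\xi^{n(n+1)/2}\eta^{n(n-1)/2}=1+\xi+\eta+\ldots
$$
Different integers $n$ give different monomials. The commuting derivations
$$
\p=z\p_z=\xi\p_\xi-\eta\p_\eta,\qquad\delta=q\p_q=\xi\p_\xi+\eta\p_\eta
$$
act on $\Q[[\xi,\eta]]$, and $\theta$ satisfies the heat equation $\delta\theta=\p^2\theta$. Define
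$$
a=\p\log\theta,\quad p=\p a,\quad r=\p p,\quad s=\p r,\quad b=a^2,\quad c=ar .
$$
The next lemma is a form of the classical differential equations for theta functions, going back to Jacobi and Ramanujan \cite{Ra}. We need it in a quadratic shape.

\head{3.1. Lemma.} {\em There is a series $t\in q^2\Q[[q^2]]$ for which the following table holds.}
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|l|}
\hline
f&\p f&\delta f\\
\hline\hline
a&p&r+2ap\\
p&r&s+2p^2+2ar\\
r&s&r+(t-6p)r+2as\\
s&r+(t-12p)r&s+(t-4p)s-6r^2+2ar+2(t-12p)c\\
t&0&4(p-s+tp-6p^2)\\
b&2ap&2ar+4bp\\
c&pr+as&r^2+ar+(t-4p)c+2bs\\
\hline
\end{array}
$$

\Proof Fix $q$ with $0<|q|<1$ and put $x=\log z$. The function $p$ is elliptic in $x$, with periods $2\pi i$ and $2\log q$. Modulo periods it has one pole $x_0$, with principal part $-(x-x_0)^{-2}$ \cite[Chapter 21]{WW}. Thus $p=C(q)-\wp(x-x_0)$. From $\wp'''=12\wp\wp'$ we get
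$$
\p s=(e-12p)r,\qquad\text{where } e=12\,C(q).
$$
The coefficients of $z^1$ in $r$ and in $\p s+12pr$ both lie in $q+q^3\Q[[q^2]]$. Hence $e=1+t$ with $t\in q^2\Q[[q^2]]$.

The heat equation says that $\delta\log\theta=p+a^2$. Applying $\p$ four times gives
\begin{gather*}
\delta a=r+2ap,\qquad\delta p=s+2p^2+2ar,\qquad\delta r=(e-6p)r+2as,\\
\delta s=(e-4p)s-6r^2+2a(e-12p)r .
\end{gather*}
Substitute these formulas into $\delta\p s=\p\delta s$. The terms containing $a$ cancel, and there remains $r\,\delta e=4r(ep-s-6p^2)$. This proves the first five rows. The last two follow from the Leibniz rule. \eop

\head{3.2. The core.}
Fix $\alpha,\beta\in\Z[\omega]$, linearly independent over $\Q$, and put $\lambda_\pm=\beta\pm\alpha$. Now regard $a,p,r,s,t,b,c$ as independent variables, called the {\em core variables}. Define a quadratic vector field $Y$ on $K^7$ by letting $Yf$ be $\alpha$ times the entry $\p f$ of the table plus $\beta$ times the entry $\delta f$. Put
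$$
\ell=\alpha a+\beta(p+b),\qquad E=\alpha\p+\beta\delta=\lambda_+\xi\p_\xi+\lambda_-\eta\p_\eta .
$$
The seven series of Lemma 3.1 have no constant terms. Substituting them for the core variables gives a homomorphism $\iota$ from formal functions on $K^7$ to $K[[\xi,\eta]]$, and
\begin{equation}\label{iota}
\iota\circ Y=E\circ\iota,\qquad\iota(\ell)=E\log\theta .
\end{equation}

Since $\beta\neq0$, the functions
$$
Q_\pm=\tfrac12(s\pm r),\qquad u=4\beta(p-s),\qquad t,\qquad g=4\beta(a-r)-\alpha t,\qquad b,\qquad c
$$
are linear coordinates on $K^7$. By the table, the linear part of $Y$ acts on them by
$$
Q_\pm\mapsto\lambda_\pm Q_\pm,\qquad t\mapsto u,\qquad u,g,b,c\mapsto0 .
$$
The series $\iota(Q_+)$ and $\iota(Q_-)$ have linear terms $\xi$ and $\eta$ respectively.

\head{3.3. The chains.}
Adjoin $21$ new variables, shown as stars, so as to form four chains
$$
(u,t,*,*,*,*,*,*),\quad(g,*,*,*,*,*),\quad(b,*,*,*,*,*),\quad(c,*,*,*,*,*).
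$$
Extend $Y$ to a vector field $Y_{\alpha,\beta}$ on $K^{28}$ by sending each new variable to its predecessor in the chain. In terms of the core variables and the new ones, $Y_{\alpha,\beta}$ has degree two and coefficients in $\Z[\omega]$.

Its linear part $S+N$ has the form described in 2.2, with diagonal coordinates $Q_\pm$. The coordinate $u$ has weight $7$, the coordinates $t,g,b,c$ have weight $5$, and no coordinate has weight greater than $7$.

\head{3.4. Proposition.} {\em There is a formal change of coordinates over $K$ after which $Y_{\alpha,\beta}=S+N$. In the new coordinates
$$
\ell=Y_{\alpha,\beta}(L),\qquad L=\log\theta(Q_+,Q_-)+(\text{a series of positive weight}).
$$}

\noindent{\bf Proof.} {\em Step 1: resonant normal form.} Let $\mathfrak h$ be the space of formal vector fields on $K^{28}$ whose coefficients depend only on the core variables and vanish to order at least two. It is a Lie algebra and contains the nonlinear part of $Y_{\alpha,\beta}$. It is stable under $S$ and $N$, because they preserve the span of the core variables.

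By Lemma 2.3(i), we can remove the nonresonant nonlinear terms, degree by degree, using exponentials of elements of $\mathfrak h$. These transformations take functions of the core variables to functions of the core variables. In the new coordinates, for which we keep the old names,
$$
Y_{\alpha,\beta}=S+N+R,\qquad R\in\mathfrak h\ \text{resonant}.
$$
The numbers $\lambda_+$ and $\lambda_-$ are linearly independent over $\Q$. So every monomial of $R$ has one of the two forms
\begin{equation}\label{res}
f_2\,\frac{\p}{\p d},\qquad f_1\,Q_\pm\frac{\p}{\p Q_\pm},
\end{equation}
where $d$ is a chain coordinate and $f_i$ is a monomial of degree at least $i$ in $u,t,g,b,c$. The first has weight at least $5+5-7=3$, and the second has weight at least $5$. Thus $R$ has weight $\geq3$.

\smallskip
{\em Step 2: the function $\ell$.} Let $\mathbf d=(u,t,g,b,c)$, in the coordinates of Step 1. By (\ref{res}), $Y\mathbf d=N\mathbf d+O(\mathbf d^2)$. Suppose $\iota(\mathbf d)\neq0$, and let $\mathbf d_*$ be its homogeneous part of lowest degree. That degree is positive. By (\ref{iota}), $E\mathbf d_*$ is obtained from $\mathbf d_*$ by applying a constant nilpotent matrix. This is impossible, since $E$ is invertible on polynomials of positive degree and commutes with constant matrices. So $\iota(\mathbf d)=0$.

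Now (\ref{iota}) and (\ref{res}) give $E\,\iota(Q_\pm)=\lambda_\pm\,\iota(Q_\pm)$. The corresponding eigenspaces of $E$ are spanned by $\xi$ and $\eta$. Comparing linear terms, we get $\iota(Q_+)=\xi$ and $\iota(Q_-)=\eta$.

The function $\ell$ depends only on the core variables, and $\iota(\ell)=E\log\theta$. Therefore
$$
\ell=\ell_0+\ell_1,\qquad\ell_0=S\log\theta(Q_+,Q_-),
$$
where every monomial of $\ell_1$ contains one of $u,t,g,b,c$. Hence $\ell_1$ has weight $\geq5$. The series $\ell_0$ has no resonant monomials.

\smallskip
{\em Step 3: linearization.} By Lemma 2.3(ii), the part of $R$ of lowest degree equals $[N,Z]$, where $Z$ is a resonant vector field of the same degree and of weight $\geq1$. We have
$$
e^{\operatorname{ad}Z}(S+N+R)=S+N+(R-[N,Z])+[Z,R]+\tfrac12[Z,[Z,N+R]]+\ldots
$$
The new nonlinear part is again resonant and of weight $\geq3$, and it starts in a higher degree. Repeating this step, we reduce $Y_{\alpha,\beta}$ to $S+N$ by an adically convergent product of exponentials of resonant vector fields of positive weight.

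Such a product preserves the eigenspaces of $S$, and it changes a series of weight $\geq\rho$ by a series of weight $\geq\rho+1$. So in the final coordinates
$$
\ell=\ell_0+\ell'+\ell'',
$$
where $\ell'$ has positive weight and no resonant monomials, while $\ell''$ is resonant and has weight $\geq5$.

\smallskip
{\em Step 4: the primitive.} We have $\ell_0=(S+N)\log\theta(Q_+,Q_-)$. By Lemma 2.3(i), $\ell'$ is the image under $S+N$ of a series of weight $\geq1$. By Lemma 2.3(ii), $\ell''$ is the image of a series of weight $\geq3$. The sum of these three primitives is the required $L$. \eop

\head{4. Proofs of the main results.}
Fix $\cD$, and take $k,m,\alpha_j,\beta_j$ from Lemma 2.1. For $\nu\in\N$ put $\gamma=\nu+\omega$, so that $\gamma\neq0$.

Form the direct product of the vector fields $Y_{\alpha_j,\beta_j}$, $1\leq j\leq k$, and let $\ell_{(j)}$ be the linear function $\ell$ on the $j$th factor. Adjoin three more variables $y,v,w$. Extend the product to a vector field $W_\nu$ on $K^{28k+3}$ by
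$$
W_\nu(y)=(1+y)\sum_{j=1}^k\ell_{(j)},\qquad W_\nu(v)=-\gamma v,\qquad W_\nu(w)=v(1+y).
$$
This field has degree two and coefficients in $\Z[\omega]$, and $W_\nu=W_0-\nu\,v\p_v$. The function
$$
I_1=w+v/\gamma
$$
is a first integral of its linear part.

\head{4.1. Proposition.} {\em If $\nu\notin\cD$, then $W_\nu$ is formally linearizable over $K$. If $\nu\in\cD$, then every formal first integral $I$ of $W_\nu$ with real coefficients satisfies $\p_wI(0)=0$.}

\Proof Use on the $j$th factor the coordinates $Q_{j,\pm},\ldots$ and the series $L_j$ of Proposition 3.4. Put
$$
F=\exp\sum_jL_j=\Theta+(\text{a series of positive weight}),\qquad\Theta=\prod_j\theta(Q_{j,+},Q_{j,-}).
$$
Replace the coordinate $y$ by $\kappa=(1+y)F^{-1}-1$. Since $W_\nu(L_j)=\ell_{(j)}$, we have $W_\nu(\kappa)=0$. Therefore
$$
W_\nu=S+N+v(1+\kappa)F\,\p_w .
$$
Here $S+N$ is a linear vector field as in 2.2 in the variables other than $w$. The coordinates $v$ and $\kappa$ are diagonal, with eigenvalues $-\gamma$ and $0$.

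The series $\Theta$ is a sum of distinct monomials indexed by $(n_1,\ldots,n_k)\in\Z^k$. The corresponding monomial of $v\Theta$ has eigenvalue
$$
\sum_j(\alpha_jn_j+\beta_jn_j^2)-\gamma .
$$
So the resonant monomials of $v\Theta$ correspond exactly to the solutions of (\ref{dio}).

Suppose that $\nu\notin\cD$. Then $v(1+\kappa)\Theta$ has no resonant monomials, so the resonant part of $v(1+\kappa)F$ has positive weight. By the two parts of Lemma 2.3, $v(1+\kappa)F=(S+N)G$ for some series $G$ which is independent of $w$ and has no constant term. Replacing $w$ by $w-G$ makes $W_\nu$ linear.

Suppose that $\nu\in\cD$. Set $\kappa$ and all the chain coordinates equal to zero. This defines a formal submanifold to which $W_\nu$ is tangent and on which every series of positive weight vanishes. On it $W_\nu=S+v\Theta\,\p_w$. Subtract from $w$ an $S$-primitive of the nonresonant part of $v\Theta$. The field becomes
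$$
S+f\p_w,
$$
where $f\neq0$ is the resonant part of $v\Theta$, and $Sw=0$. None of our coordinate changes has altered the vector field $\p_w$.

Let $I$ be a first integral of $W_\nu$, and let $I_0$ be the resonant part of its restriction to the submanifold. The derivation $f\p_w$ commutes with $S$. So the resonant part of the equation $(S+f\p_w)I=0$ reads $f\,\p_wI_0=0$. A ring of formal power series has no zero divisors, hence $\p_wI_0=0$. The monomial $w$ is resonant, and so $\p_wI(0)=\p_wI_0(0)=0$. \eop

\head{4.2. Proof of Theorem 1.4(i).}
Identify $K$ with $\Q^m$ by the basis $1,\omega,\ldots,\omega^{m-1}$. The polynomial map $W_\nu$ then becomes a vector field $X_\nu=X_0+\nu\Lambda$ on $\Q^M$, where $M=m(28k+3)$. It has degree two and integer coefficients, and $\Lambda$ is linear. We regard it as a vector field on $\R^M$.

Restriction of scalars applies equally to formal changes of coordinates. So $X_\nu$ is formally linearizable if $\nu\notin\cD$.

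The algebra $K\otimes_\Q\R$ has a direct factor $\R$, corresponding to the inclusion $K\subset\R$. Hence, in suitable real linear coordinates, $X_\nu$ is the direct product of $W_\nu$ and another vector field vanishing at the origin. The function $I_1$ on the first factor is a first integral of the linear part of $X_\nu$. A formal first integral of $X_\nu$ with linear part $I_1$ would restrict to a first integral $I$ of $W_\nu$ with $\p_wI(0)=1$. For $\nu\in\cD$ this contradicts Proposition 4.1. Finally, a linearization tangent to the identity would carry $I_1$ to just such a first integral. \eop

\head{4.3. Proof of Theorem 1.4(ii).}
Write $X_\nu(z)=A_\nu z+B(z,z)$, where $z$ now denotes the column of coordinates on $\R^M$. The eigenvalues of $A_\nu$ are the Galois conjugates of the numbers $0$, $\beta_j\pm\alpha_j$ and $-\nu-\omega$. Choose an integer $\mu>0$ greater than the absolute values of all the conjugates of $\beta_j\pm\alpha_j$ and $\omega$. Define $X'_\nu$ on $\R^{1+M}$, with coordinates $(x,z')$, by
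$$
X'_\nu(x)=\mu x,\qquad X'_\nu(z')=(A_\nu-\mu)z'+xB(z',z').
$$
For $\nu\geq0$ all the eigenvalues of $A_\nu-\mu$ have negative real parts, so $X'_\nu$ is hyperbolic. For every formal function $J(z)$,
\begin{equation}\label{lift}
X'_\nu\big(J(xz')\big)=(X_\nu J)(xz').
\end{equation}

Let $\nu\notin\cD$, and let $\Phi(z)=z+O(z^2)$ satisfy $X_\nu\Phi=A_\nu\Phi$. Then $x$ and $\Phi'=\Phi(xz')/x$ are formal coordinates on $\R^{1+M}$, and $X'_\nu\Phi'=(A_\nu-\mu)\Phi'$ by (\ref{lift}). So $X'_\nu$ is formally linearizable. By the theorem of Sternberg and Chen it is smoothly linearizable.

Let $\nu\in\cD$. The function $xI_1(z')$ is a first integral of the linear part of $X'_\nu$. We claim that
\begin{equation}\label{noint}
X'_\nu\ \text{has no formal first integral of the form}\ xI_1(z')+(\text{terms of order}\geq3).
\end{equation}
Indeed, $X'_\nu$ preserves the grading in which $x$ has degree $1$ and each $z'_i$ has degree $-1$. The component of degree zero of such an integral is again a first integral. It has the form $J(xz')$, where $J$ has linear part $I_1$. By (\ref{lift}), $X_\nu J=0$, which was excluded in 4.2. This proves (\ref{noint}), and so $X'_\nu$ is not formally linearizable. \eop

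\head{4.4. Proof of Theorem 1.3.}
We use the standard passage from vector fields to Poisson structures of rank two (cf.\ \cite{DZ}). Add a coordinate $h$, and put
$$
\pi_\nu=\p_h\wedge X_\nu\quad\text{in case (i)},\qquad\pi_\nu=\p_h\wedge X'_\nu\quad\text{in case (ii)}.
$$
These bivector fields are Poisson, because the two factors commute. They vanish at the origin and form pencils of the required kind. A formal or smooth linearization of the vector field also linearizes $\pi_\nu$. This settles the case $\nu\notin\cD$.

Suppose that $\pi_\nu$ is formally linearizable, by a change of coordinates tangent to the identity. In case (i) the function $I_1$ is a Casimir function of the linear part. So $\pi_\nu$ has a formal Casimir function $I=I_1+(\text{higher terms})$. Then $X_\nu I=\{h,I\}=0$, and $I|_{h=0}$ is a first integral of $X_\nu$ with linear part $I_1$. By 4.2, $\nu\notin\cD$. In case (ii) the same argument, applied to $xI_1(z')$, produces a first integral of the form in (\ref{noint}). Again $\nu\notin\cD$. \eop

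\head{4.5. Proof of Corollary 1.5.}
Take a set $\cD$ which is recursively enumerable but not recursive. An algorithm for (a), (b) or (c) would decide $\cD$, by Theorems 1.3 and 1.4 and by 1.2. To use the same $M$ for all the questions, add coordinates on which the Poisson structures are trivial. For the vector fields, add coordinates $z$ with $\dot z=z$. The first integrals used above restrict to the original space, so the arguments are unaffected.

For the last assertion, suppose that the structure $\pi_\nu$ of Theorem 1.3(i) can be linearized to every finite order. As in 4.4, the linear problem $X_\nu I=0$, $I=I_1+\ldots$ is then solvable to every finite order. Its truncated solutions form an inverse system of nonempty finite-dimensional affine spaces. The images in each space stabilize, so there is a formal solution, and $\nu\notin\cD$. Thus for $\nu\in\cD$ there is an obstruction of finite order. Linearizability to a given finite order is a finite system of real polynomial conditions, hence is decidable by Tarski's theorem. A computable bound on the order of the first obstruction would therefore decide $\cD$. \eop

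\head{5. A comment on $L_\infty$-algebras and Hamiltonians.}
The obstruction in Theorem 1.4(i) is the absence of a first integral, and for this reason it passes to other structures built from $X_\nu$.

\head{5.1. Corollary.} {\em In a suitable fixed dimension, and for integer coefficients, no algorithm decides

{\em (i)} whether a minimal $L_\infty$-algebra, concentrated in degrees $0$ and $1$ and having only binary and ternary brackets, is formal;

{\em (ii)} whether a Hamiltonian of degree three with a critical point at the origin can be reduced to its quadratic part by a formal symplectic transformation.}

\Proof For (i), add to $\R^M$ a coordinate $\epsilon$ of degree one. The homological vector field $\epsilon X_\nu$ defines an $L_\infty$-algebra of the stated kind. It is formal if and only if $\epsilon X_\nu$ can be reduced to its quadratic part by a change of coordinates tangent to the identity. This is possible if $X_\nu$ is linearizable. Conversely, such a change carries $I_1$ to a function $I$ of degree zero with $\epsilon X_\nu I=0$. So the algebra is formal if and only if $\nu\notin\cD$.

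For (ii), take $H_\nu=\sum_i\zeta_iX_\nu(z_i)$ on $T^*\R^M$, where the $\zeta_i$ are the momenta. The cotangent lift of a linearization of $X_\nu$ makes $H_\nu$ quadratic. Conversely, if $H_\nu$ can be made quadratic, then its Hamiltonian vector field has a first integral with linear part $I_1$. Its restriction to the invariant subspace $\zeta=0$ is a first integral of $X_\nu$, and so $\nu\notin\cD$. \eop

\head{5.2. Remark.}
The parameter $\nu$ has to enter the linear part. If the linear part and the degree are fixed, the coefficients of the formal normal form are polynomials in the remaining coefficients. By Hilbert's basis theorem, finitely many of them then decide formal linearizability. Our results show that this finite set of conditions cannot be computed from the linear part.

\head{5.3. Remark.}
Two cases are not covered. First, we make no claim that the linearizations constructed for $\nu\notin\cD$ converge, so we do not know whether analytic linearizability is decidable. Second, the chains of 3.3 are Jordan blocks and are essential to the proof. We do not know whether formal linearizability is decidable for vector fields with diagonalizable linear part.

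\end{document}
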